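\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}

\begin{document}
\title{A gap in the distances between solutions of random $K$-SAT for every $K\geq 6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $K\geq 6$, in an interval of densities that reaches
the satisfiability threshold, no two solutions of a random $K$-SAT formula
differ in one fifth of the variables, while exponentially many solutions are
mutually farther apart. Such a gap was known for $K\geq 8$. The proof replaces
the second moment method by a resampling argument that works up to the
threshold. We also show that the first moment bound for pairs of solutions is
asymptotically tight at every distance. For large $K$ this gives the density
at which the gap opens, with a relative error exponentially small in $K$.
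\end{abstract}

\maketitle

A constraint satisfaction problem asks for values of many discrete variables
that obey a list of local rules. Statistical physics predicts that, when the
rules are random, the solutions break up into many distant clusters before they
disappear. This picture underlies the cavity method and the survey propagation
algorithm \cite{MPZ}.

The standard test case is random $K$-SAT. A formula $F$ on $N$ spins
$\sigma\in\{-1,1\}^N$ consists of $M=\lfloor\alpha N\rfloor$ independent
clauses. Each clause picks $K$ distinct variables and excludes one of their
$2^K$ configurations, all choices being uniform. We write $S(F)$ for the set of
solutions and $d_{\sigma\tau}$ for the Hamming distance. An event holds w.h.p.\
if its probability tends to one as $N\to\infty$. Let $\alpha_c(K)$ be the
supremum of the densities at which $F$ is satisfiable w.h.p. It is now known to
be a sharp threshold \cite{DSS,Carenini,OpenAI}, and Achlioptas and Vorobyev
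have identified it with the cavity prediction for every $K\geq3$ \cite{AV}.

M\'ezard, Mora and Zecchina \cite{MMZ} call $F$ \emph{$x$-satisfiable} if it
has two solutions at distance $xN\pm\sqrt N$. They showed that this fails
w.h.p.\ above
\begin{equation}
\alpha_{UB}(K,x)=\frac{\ln2+H_2(x)}{-\ln[1-2^{1-K}+2^{-K}(1-x)^K]},
\end{equation}
where $H_2(x)=-x\ln x-(1-x)\ln(1-x)$. Comparing with a second moment bound,
optimized numerically, they found for $K\geq8$ a range of forbidden distances
with pairs of solutions on both sides. They also noticed that their two bounds
seem to merge at large $K$. Daud\'e \emph{et al.}\ \cite{DMMZ} proved this at
$x=1/2$ and treated other distances heuristically. Achlioptas and
Ricci-Tersenghi \cite{ART} obtained exponentially many clusters, again for
$K\geq8$. Finer descriptions are available for large $K$ \cite{ACO,Cond}.

The first moment alone already excludes some distances at $K=6$ \cite{DMMZ}.
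The difficulty is to produce solutions beyond them, at densities that the
second moment does not reach. We show that the first moment bound, applied to
two correlated formulas, itself forces such solutions to exist.

\smallskip\noindent
\emph{Theorem 1.} {\it Let $K\geq6$ and $x=1/5$. Put $\alpha_0(6)=43$,
$\alpha_0(7)=84.8$, and $\alpha_0(K)=0.652\cdot2^K$ for $K\geq8$. Then
$\alpha_0(K)<\alpha_c(K)$, and for every $\alpha\in[\alpha_0(K),\alpha_c(K))$
there are $\delta,\gamma>0$ such that w.h.p.:\\
(i) no two solutions satisfy $|d_{\sigma\tau}-xN|\leq\delta N$;\\
(ii) there are at least $e^{\gamma N}$ solutions whose mutual distances all
exceed $(x+\delta)N$.\\
Conclusions (i) and (ii) also hold whenever $K\geq3$, $0<x<1/2$ and
$\alpha_{UB}(K,x)<\alpha<\alpha_c(K)$.}
\smallskip

Join two solutions when their distance is at most $\delta N$, and call the
connected components clusters. Along a path, the distance from the starting
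point cannot jump over the band in (i). Hence \emph{every} cluster has diameter
less than $xN$, distinct clusters are more than $\delta N$ apart, and by (ii)
there are exponentially many of them. At $K=8$, the window
$(164.735,170.657)$ of \cite{MMZ} is extended up to $\alpha_c(8)$.

The second result proves the large-$K$ tightness suggested in
\cite{MMZ,DMMZ}. Set $\alpha_g(K)=\inf_{0<x\leq1/2}\alpha_{UB}(K,x)$.

\smallskip\noindent
\emph{Theorem 2.} {\it There are absolute constants $C,c>0$ such that the
following holds for all large $K$. For $0<x<1$ let $\xi=e^{-cK}$ if $x\geq1/K$,
and $\xi=K^{-2}\ln^2K$ otherwise. If $\alpha<(1-C\xi)\,\alpha_{UB}(K,x)$, then
$F$ is $x$-satisfiable w.h.p. Moreover:\\
-- if $\alpha<(1-Ce^{-cK})\alpha_g(K)$, then for each $x\in(0,1/2]$, $F$ is
$x$-satisfiable w.h.p.;\\
-- if $\alpha_g(K)<\alpha<\alpha_c(K)$, then (i) and (ii) hold for some
$x<1/2$.\\
As $K\to\infty$,}
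\begin{equation}\label{onset}
\alpha_g(K)=2^{K-1}\Big[\ln2+(1+o(1))\frac{\ln^2K}{K}\Big].
\end{equation}

We first exclude distances, then construct distant solutions, and then check
that $\alpha_0<\alpha_c$. Theorem~2 is proved last. All decimal numbers in the
proofs are values of the elementary expressions shown or are quoted bounds.

\medskip
{\it Forbidden distances: a refined first moment.}
For $s\in[0,1]$, form $F_s$ by keeping each clause of $F$ independently with
probability $s$ and otherwise replacing it by a fresh one. Excluding a distance
for all $s$ is a form of the ensemble overlap gap property \cite{Gamarnik}.

Fix $\sigma,\tau$ at distance $yN$. The probability that $\sigma$ satisfies a
given clause of $F$ and $\tau$ satisfies the corresponding clause of $F_s$ is
$P_s(y)+O(1/N)$, where
\[
P_s(y)=1-2^{1-K}+2^{-K}\big[s(1-y)^K+(1-s)2^{-K}\big].
\]
Define $\Lambda=K\alpha2^{-K}/P_s(y)$, $\Lambda'=\Lambda[1-s(1-y)^{K-1}]$, and
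\begin{align*}
\Phi_s(y)&=\ln2+H_2(y)+\alpha\ln P_s(y),\\
\Psi_s(y)&=\min\{(1-y)e^{-\Lambda},\,ye^{-\Lambda'}\}.
\end{align*}
We claim that, uniformly in $s$ and $y$,
\begin{multline}\label{first}
\Pb\big(\exists\,\sigma\in S(F),\ \tau\in S(F_s):\ d_{\sigma\tau}=yN\big)\\
\leq e^{N[\Phi_s(y)-\Psi_s(y)]+o(N)}.
\end{multline}
The term $\Phi_s$ is the plain union bound. To gain $\Psi_s$ we count only
locally optimal solutions, as in \cite{KKKS,DB}, using a double flip that
preserves the distance.

Suppose a pair exists. Keep $\tau$, and among the $\sigma\in S(F)$ at distance
$yN$ choose one that minimizes $\sum_{i\in D}i$, where
$D=\{i:\sigma_i\neq\tau_i\}$. Let $m$ be the smallest index outside $D$ whose
flip turns $\sigma$ into another solution $\sigma^m$ of $F$. If there is none,
put $m=N+1$. Then:

-- For each $i<m$ outside $D$, $F$ has a clause whose only true literal under
$\sigma$ is on variable $i$.

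-- For each $j>m$ in $D$, $F$ has a clause whose only true literal under
$\sigma^m$ is on variable $j$. Otherwise, flipping $j$ in $\sigma^m$ would give
a solution at distance $yN$ with a smaller index sum.

No clause can serve two of these indices, since a literal on $i\neq m$ has the
same value under $\sigma$ and $\sigma^m$.

Now fix $(\tau,D,m)$ and condition on $\sigma\in S(F)$, $\tau\in S(F_s)$. The
$M$ pairs of clauses remain independent. Before conditioning, a clause serves a
given index with probability $K2^{-K}/N$. A clause serving $j\in D$ is violated
by $\tau$ if its other variables avoid $D\cup\{m\}$. The conditional expected
numbers of clauses serving $i$ and $j$ are therefore at most $\Lambda+o(1)$ and
$\Lambda'+o(1)$. Occupation numbers of balls in bins are negatively associated
\cite{DR}, so all the indices are served with probability at most
\[
e^{o(N)}\prod_{i<m,\ i\notin D}(1-e^{-\Lambda})
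\prod_{j>m,\ j\in D}(1-e^{-\Lambda'}).
\]
Multiply by $1=e^{NH_2(y)}y^{|D|}(1-y)^{N-|D|}$ and extend the sum over $D$ to
all subsets. The sum factorizes, and each index other than $m$ contributes at
most $1-\Psi_s(y)$. Summing over $\tau$ and $m$ gives (\ref{first}).

Take $y=1/5$ and $\alpha=\alpha_0(K)$, and note that $\ln2+H_2(1/5)<1.19355$.
For $K\geq8$ we have $-\alpha\ln P_1\geq0.652\,(2-0.8^8)>1.194$. For $K=7$ we
have $-\alpha\ln P_1>84.8\times0.014085>1.194$. Since $\Phi_s(y)$ increases
with $s$ when $y<1/2$, in both cases $\Phi_s(1/5)<0$ for all $s$.

For $K=6$ we have $P_1=0.972846$ and $P_1-P_s\geq0.00385(1-s)$. Hence
\[
\Phi_s(1/5)\leq0.0098-0.165(1-s).
\]
Also $P_s\geq(63/64)^2$, so $\Lambda\leq4.17$ and
$\Lambda'\leq2.804+1.4(1-s)$. This gives $\Psi_s(1/5)\geq0.012-0.017(1-s)$.
Thus $\Phi_s-\Psi_s<-0.002$ for all $s$.

In every case $\max_s[\Phi_s(x)-\Psi_s(x)]<0$ and $\Phi_0(x)<0$. The same is
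true for any $x<1/2$ if $\alpha>\alpha_{UB}(K,x)$. The function $\Phi_0$ is
increasing on $[0,1/2]$. By continuity there are $\delta,\kappa>0$ and
$s_0\in(0,1)$, with $x+\delta<1/2$, such that for large $N$:

(a) for all $s\in[0,1]$, a pair in $S(F)\times S(F_s)$ with
$|d_{\sigma\tau}-xN|\leq\delta N$ exists with probability at most
$e^{-\kappa N}$;

(b) for all $s\leq s_0$, a pair in $S(F)\times S(F_s)$ with
$d_{\sigma\tau}\leq(x+\delta)N$ exists with probability at most
$e^{-\kappa N}$.

Adding clauses only removes solutions, so (a) and (b) persist at all larger
densities. Taking $s=1$ in (a) proves (i).

\medskip
{\it Distant solutions: the resampling method.}
For a satisfiable formula let $\sigma(F)$ be its lexicographically first
solution. Let $d_s$ be the distance between $\sigma(F)$ and $\sigma(F_s)$, with
$d_s=\infty$ if either formula is unsatisfiable. Set
\[
q(s)=\Pb\big(d_s\leq(x+\delta)N\big).
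\]
We deduce from (a) and (b) that for every $s_1<1$ there is $\theta>0$ such
that, for large $N$,
\begin{equation}\label{chaos}
q(s)\leq e^{-\theta N}\qquad\text{for all }s\leq s_1 .
\end{equation}
Log-convexity in the noise, and the passage from chaos to many distant states,
are due to Chatterjee \cite{Chatterjee}; see also \cite{Eldan}. What we add is
an iteration in which the forbidden band restores the distance lost at each
step.

For $\theta>0$ let $G(s)=\E\,e^{-\theta d_s}$. We have
\[
e^{-\theta d_{\sigma\tau}}
=\prod_i\Big[\frac{1+e^{-\theta}}2+\frac{1-e^{-\theta}}2\sigma_i\tau_i\Big].
\]
So $G(s)$ is a nonnegative combination of terms $\E[f_I(F)f_I(F_s)]$, where
$f_I(F)=\prod_{i\in I}\sigma_i(F)$ for satisfiable $F$ and $f_I(F)=0$
otherwise. By the Hoeffding decomposition over the independent clauses, each
term is a polynomial in $s$ with nonnegative coefficients. Hence
$G(s)=\sum_ja_js^j$ with $a_j\geq0$ and $\sum_ja_j=G(1)\leq1$. H\"older's
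inequality gives
\begin{equation}\label{holder}
G(s^\rho)\leq G(s)^\rho\qquad(0<\rho<1).
\end{equation}

Take $\rho=x/(x+\delta)$, and suppose that $q(s)\leq e^{-\theta N}$ with
$\theta\leq\kappa$. Then
\[
G(s)\leq q(s)+e^{-\theta(x+\delta)N}\leq2e^{-\theta(x+\delta)N},
\]
so $G(s^\rho)\leq2e^{-\theta xN}$ by (\ref{holder}). By Markov's inequality,
$d_{s^\rho}\leq(x-\delta)N$ has probability at most $2e^{-\theta\delta N}$.
Property (a) covers the remaining distances up to $(x+\delta)N$. Therefore
\[
q(s^\rho)\leq2e^{-\theta\delta N}+e^{-\kappa N}\leq e^{-\theta\delta N/2}
\]
for large $N$, uniformly in $s$. Starting from (b), $n$ such steps prove
(\ref{chaos}) for $s_1=s_0^{\rho^n}$, with $\theta=\kappa(\delta/2)^n$. Since
$s_0^{\rho^n}\to1$, (\ref{chaos}) follows.

To prove (ii), choose $\alpha'\in(\alpha,\alpha_c)$ and put
$M'=\lfloor\alpha'N\rfloor$. Extend $F$ to formulas $F^1,\dots,F^n$ by adding
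independent sets of $M'-M$ clauses. Apply (\ref{chaos}) at density $\alpha'$
with $s=M/M'$. The most likely number of kept clauses is $M$, so it occurs with
probability at least $1/(M'+1)$. Given this event, the two formulas have the
law of $(F^1,F^2)$ up to the order of the clauses, which does not affect
$\sigma(\cdot)$.

Take $n=\lceil e^{\theta N/3}\rceil$. Except with probability
$n^2(M'+1)e^{-\theta N}=o(1)$, the solutions $\sigma(F^k)$ of the satisfiable
extensions have mutual distances greater than $(x+\delta)N$. Since
$\alpha'<\alpha_c$, Markov's inequality shows that w.h.p.\ at least half of the
extensions are satisfiable. Their solutions all satisfy $F$, which proves (ii).

\medskip
{\it Satisfiability: bounds from the cavity equations.}
It remains to show $\alpha_0<\alpha_c$. Achlioptas and Peres \cite{AP} proved
that $\alpha_c(7)\geq84.82$ and, in the form quoted in \cite{ART}, that
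\begin{equation}\label{ap}
\alpha_c(K)>2^K\ln2-\frac{(K+1)\ln2+3}{2}\qquad(K\geq3).
\end{equation}
For $K\geq8$ the right side exceeds $0.67\cdot2^K$. This settles $K\geq7$.

For $K=6$ the numerical cavity value is $43.37$ \cite{Mertens}. We do not rely
on that number, and prove $\alpha_c(6)>43$ from the following result. Put
$\lambda=3\alpha$. Given a random variable $\eta\in[0,1)$, let $p$ be the
product of five independent copies of it. Let $A=\prod_i(1-p_i)$, over a
Poisson$(\lambda)$ number of independent copies of $p$, and let $B$ be an
independent copy of $A$. Survey propagation maps the law of $\eta$ to that of
\[
\eta'=A(1-B)/Z,\qquad Z=A+B-AB .
\]
Write $b_j=\E\,\eta^j$ and $\omega_j=\lambda b_j^5$. At $\alpha=\alpha_c(6)$,
the iteration started from $\eta\equiv1/2$ converges to a fixed point with
$\E|\ln A|<\infty$ and zero complexity:
\begin{equation}\label{zero}
-\E\ln Z=\frac53\sum_{j\geq1}\frac{\omega_jb_j}{j}.
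\end{equation}
See Theorem~1.1 and Proposition~7.4 of \cite{AV}, where (\ref{zero}) reads
$R_6(\omega)=\alpha$, and Theorem~2 of \cite{AV0}.

Assume that $\alpha_c(6)\leq43$. By (\ref{ap}), $121\leq\lambda\leq129$. We
first show that the iteration preserves
\begin{equation}\label{inv}
\begin{gathered}
0.49\leq b_1\leq0.5,\qquad b_2\leq0.28,\\
b_3\leq0.17,\qquad b_4\leq0.115 .
\end{gathered}
\end{equation}
These bounds hold initially. They imply $\omega_1\geq3.41$,
$\omega_2\leq0.2221$, $\omega_3\leq0.0184$ and $\omega_4\leq0.0026$.

Let $Y=AB/(A+B)\leq\sqrt{AB}/2\leq1/2$. Since $\E A=e^{-\omega_1}$, we have
$\E Y\leq e^{-\omega_1}/2$ and $\E Y^2\leq e^{-2\omega_1}/4$. By symmetry
between $A$ and $B$,
\[
0\leq1-2\E\eta'=\E\frac{Y}{1-Y}\leq\E(Y+2Y^2)<0.02 .
\]

Next let $U=\frac12\ln(A/B)$. It is a sum of Poisson$(2\lambda)$ many jumps
$\pm a$ with fair signs, where $a=-\frac12\ln(1-p)$ and
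\[
\tanh^2a=\frac{p^2}{(2-p)^2}\leq\frac{p^2}4+\frac{p^3}4+\frac{p^4}2 .
\]
The addition formula and the convexity of $t^{-2}$ show that the average of
$\cosh^{-2}(u\pm a)$ is at least $\cosh^{-2}u\,\cosh^{-2}a$. Hence
\[
\E\tanh^2U\leq1-e^{-\omega_2/2-\omega_3/2-\omega_4}<0.12 .
\]
Now $\eta'\leq A/(A+B)=(1+\tanh U)/2$, and $U$ is symmetric. Expanding the
$j$th power gives $\E\eta'^j\leq2^{-j}+0.12\,(\frac12-2^{-j})$. Thus
(\ref{inv}) is preserved, and it holds at the fixed point.

At the fixed point let $W=\sum_jb_j/j=-\E\ln(1-\eta')$. Since $1-\eta'=B/Z$, we
have $W=\E\ln Z-\E\ln B$. We evaluate this in two ways. First use (\ref{zero})
and $-\E\ln B=\sum_j\omega_j/j$. Then use $\E\ln B=\E\ln\sqrt{AB}$ instead.
This gives
\begin{align}
W&=\sum_{j\geq1}c_j,\qquad c_j=\frac{\omega_j}{j}\Big(1-\frac53b_j\Big),\label{W1}\\
W&=\ln2+\E\ln\cosh U+\E\ln(1-Y).\label{W2}
\end{align}
Three estimates show that these are incompatible.

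First, $b^5(1-5b/3)$ increases on $[0,1/2]$, so (\ref{inv}) gives
$c_1+c_2+c_3\leq0.736$. With $R=\sum_{j\geq4}b_j/j$ we have
$\sum_{j\geq4}c_j\leq\lambda b_4^4R\leq0.023R$. Also $W\geq0.649+R$, because
$b_j\geq0.49^j$. So (\ref{W1}) gives $R\leq0.09$, and
$\sum_{j\geq4}c_j\leq0.0021$.

Second, put $u_0=129/32$ and $\Delta=u_0-\omega_1\in[0,1]$. Since
$b_1\geq\frac12(\omega_1/u_0)^{1/5}$, Taylor's formula gives
\[
c_1\leq\omega_1-\tfrac56\,\omega_1^{6/5}u_0^{-1/5}
\leq\frac{u_0}6-\frac{\Delta^2}{10u_0}.
\]
Moreover
\[
-\E\ln(1-Y)\leq\E(Y+Y^2)\leq0.51e^{-\omega_1},
\]
which is at most $0.0091(1+\Delta+0.72\Delta^2)$. Maximizing the sum of the two
quadratics gives $c_1-\E\ln(1-Y)\leq0.6822$.

Third, by convexity, shrinking the symmetric jumps of $U$ can only decrease
$\E\ln\cosh U$. Shrink $a$ to $\frac12p\sqrt{1+p}$. The new sum has variance
$t/2$, where $t=\omega_2+\omega_3\leq0.2405$, and fourth cumulant at most
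$\omega_4/2$. From $\ln\cosh u\geq u^2/2-u^4/12$ we get
\[
\E\ln\cosh U\geq\frac t4-\frac{t^2}{16}-\frac{\omega_4}{24}
\geq0.2349\,t-0.0002 .
\]
Furthermore,
\begin{align*}
c_2-0.2349\,\omega_2&\leq129\max_{b\geq0}b^5(0.2651-\tfrac56b)<0.0075,\\
c_3-0.2349\,\omega_3&\leq129\max_{b\geq0}b^5(0.0985-\tfrac59b)<0.0002.
\end{align*}

Equating (\ref{W1}) and (\ref{W2}) now yields
\[
\ln2\leq0.6822+0.0075+0.0002+0.0002+0.0021 .
\]
The right side is $0.6922$, while $\ln2>0.6931$. Hence $\alpha_c(6)>43$, and
Theorem~1 is proved.

\medskip
{\it Large $K$: the second moment method.}
In this part the constants in $O(\cdot)$ are absolute, and $c>0$ is a
sufficiently small absolute constant. We count pairs at distance exactly
$\lceil xN\rceil$. The estimates are uniform in $x$, so we write $x$ for
$\lceil xN\rceil/N$. For now the $K$ literals of a clause are drawn
independently.

The truth values of a random literal under $(\sigma,\tau)$ form a pair
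$z=(S,T)\in\{0,1\}^2$ with law $\mu$. Under $\mu$ both bits are fair and they
differ with probability $x$. Its entropy is $h=\ln2+H_2(x)$. A clause gives a
vector $\mathbf z=(z_1,\dots,z_K)$. Let $V_S$ be the event that all $S_j=0$,
define $V_T$ likewise, and put $V=V_S\cup V_T$. Then
$2^K\Pb(V)=2-(1-x)^K$.

As in \cite{AP,MMZ} we use a weight with no dependence on a single literal
after averaging over the others. We take it additive in the literals. For a
function $g$ on $\{0,1\}^2$ let $L=\sum_jg(z_j)$ and $v=(1+L)1_V$. Since
$\Pb(V|z_1)\leq2^{2-K}$, the map $g\mapsto\E(v|z_1)-\E v$ has Lipschitz
constant at most $6K2^{-K}\leq1/2$ in the sup norm. Its fixed point satisfies
$\E g=0$ and $|g|\leq2^{3-K}$. With this $g$, define
\[
w=1+L-v,\qquad
X=\sum_{d_{\sigma\tau}=xN}\ \prod_{\text{clauses}}w(\mathbf z).
\]
The weight is nonnegative and vanishes on $V$, so $X>0$ implies
$x$-satisfiability. Its mean is $\bar w=1-O(2^{-K})$.

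Two pairs $(\sigma,\tau)$ and $(\sigma',\tau')$ give a joint law $\pi$ of
$(z,z')$, with both marginals equal to $\mu$. By the choice of $g$,
$\E_\pi ww'=\bar w^2+\Gamma$, where
\[
\Gamma=\E_\pi vv'-(\E v)^2-K\,\E_\pi g(z)g(z').
\]
Therefore
\begin{equation}\label{ratio}
\E X^2/(\E X)^2\leq\big\langle e^{M\Gamma/\bar w^2}\big\rangle,
\end{equation}
where $\langle\cdot\rangle$ averages over two independent uniform pairs. Let
$\epsilon=\|\pi-\mu\otimes\mu\|_1$.

Suppose first that $\epsilon\leq1/5$. Expand $\E_\pi vv'$ in powers of
$\pi-\mu\otimes\mu$. The terms of order zero and one are exactly those
subtracted in $\Gamma$. As $|v|\leq2(1_{V_S}+1_{V_T})$,
\[
|\Gamma|\leq16\sum_{k\geq2}\binom Kk\epsilon^k4^{k-K}
\leq8K^2\epsilon^2(0.45)^{K-2}.
\]
For $\alpha\leq2^K$ the exponent in (\ref{ratio}) is thus
$O(K^20.9^K)N\epsilon^2$. The mean of $\pi$ is $\mu\otimes\mu$, and Azuma's
inequality for its 16 entries gives
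$\Pb(\epsilon\geq t)\leq32e^{-c'Nt^2}$ with an absolute $c'>0$. For large $K$,
this region therefore contributes a bounded amount to (\ref{ratio}).

Suppose next that $\epsilon>1/5$. By Pinsker's inequality, the mutual
information $I=h-H(z|z')$ exceeds $1/50$. There are polynomially many possible
$\pi$, and each has probability at most $(N+1)e^{-NI}$. Indeed, given the first
pair, at most $e^{NH(z'|z)}$ of the $2^N\binom N{xN}$ second pairs produce
$\pi$. Also $\Gamma\leq2^{-K}J+O(K4^{-K})$, where
$J=2^K\Pb_\pi(\mathbf z\in V,\ \mathbf z'\in V)$. Put
\[
r_*=\frac{h}{2-(1-x)^K},\qquad r=\min\{r_*,\ln2\}>\frac13 .
\]
We claim that, for every coupling $\pi$,
\begin{equation}\label{key}
rJ\leq I+O(\xi).
\end{equation}

Let $d_S=\min\{\Pb(S\neq S'),\Pb(S\neq T')\}$, and define $d_T$ likewise. Given
$\mathbf z\in V_S$, the $z'_j$ are independent. One of their two bits equals
$1$ with probability $d_S$. By the triangle inequality, the other does so with
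probability at least $\max\{d_S,x/2\}$. Look for a $1$ in the former bit among
the first $\lfloor K/2\rfloor$ positions, and in the latter bit among the rest.
Using $1-e^{-u}\geq\frac12\min\{u,1\}$, we obtain
$\Pb(\mathbf z'\notin V\,|\,\mathbf z\in V_S)\geq f(d_S)$, where
\[
f(d)=\tfrac1{72}\min\{Kd,1\}\,\min\{K\max(d,x),1\}.
\]
A union bound also gives
$\Pb(\mathbf z'\in V\,|\,\mathbf z\in V_S)\leq2(1-d_S)^K$. Both bounds hold
with $T$ in place of $S$.

Fix $d_*<1/2$ with $2H_2(d_*)=1/216$. Then
\begin{equation}\label{ent}
2H_2(d)\leq f(d)/3+O(\xi)\qquad(0\leq d\leq d_*).
\end{equation}
This is immediate for $d\geq1/K$. For $d<1/K$, use
$H_2(d)\leq d\ln(e/d)\leq ud+e^{-u}$, valid for every $u$. If $x\geq1/K$, take
$u=K/432$. Otherwise take $u=2\ln K$ and use $f(d)\geq(Kd)^2/72$.

We now distinguish cases according to which assignments are close, as was done
at $x=1/2$ in \cite{DMMZ}.

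-- If $d=\max\{d_S,d_T\}\leq d_*$, then $J\leq2-(1-x)^K-f(d)$. Hence
$rJ\leq h-f(d)/3\leq h-2H_2(d)+O(\xi)$. Fano's inequality gives
$H(z|z')\leq2H_2(d)$, so (\ref{key}) holds.

-- If $d_S\leq d_*<d_T$, then $J\leq1-f(d_S)+O(\xi)$. Hence
$rJ\leq\ln2-H_2(d_S)+O(\xi)$. Since $\ln2-H_2(d_S)\leq I(S;z')\leq I$,
(\ref{key}) holds. The case $d_T\leq d_*<d_S$ is symmetric.

-- If both exceed $d_*$, then $J\leq4(1-d_*)^K=O(\xi)$.

This proves (\ref{key}). Let $\alpha\leq(1-C_1\xi)2^Kr$, with $C_1$ a large
constant. For $\epsilon>1/5$ we get
\[
\alpha\Gamma/\bar w^2\leq I-C_1\xi/50+O(\xi)\leq I-\xi .
\]
This region contributes $o(1)$ to (\ref{ratio}), so $\Pb(X>0)$ is bounded away
from zero.

W.h.p.\ at most $\sqrt N$ clauses repeat a variable. Deleting them returns us
to the original model, at any smaller density. Daud\'e \emph{et al.}\
\cite{DMMZ} proved that, for $K\geq3$ and $0<x<1$, there is a sequence
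$\alpha_N(K,x)$ with the following property: for each $\varepsilon>0$, the
probability of $x$-satisfiability tends to $1$ at density
$(1-\varepsilon)\alpha_N$ and to $0$ at $(1+\varepsilon)\alpha_N$. It follows
that $F$ is $x$-satisfiable w.h.p.\ for $\alpha<(1-C_1\xi)2^Kr$.

To compare with $\alpha_{UB}\leq2^Kr_*$, note that
\[
H_2(x)\leq[1-(1-x)^K]\ln2+O(e^{-cK}).
\]
For $x\geq d_*$ this is clear. For $x\leq d_*$ it follows from the bound
$2H_2(x)\leq\min\{Kx,1\}/216+2e^{-K/432}$ obtained in proving (\ref{ent}). So
$r_*\leq r+O(e^{-cK})$, which gives the first assertion of Theorem~2.

Finally,
\[
2^{1-K}\alpha_{UB}(K,x)=\frac{\ln2+H_2(x)}{1-(1-x)^K/2}+O(2^{-K}).
\]
Taking $x=(\ln K)/K$ gives the upper bound in (\ref{onset}). For the lower
bound, if $x\leq(\ln K-3\ln\ln K)/K$ then $(1-x)^K\geq(1-o(1))K^{-1}\ln^3K$,
while for larger $x\leq1/2$ we have $H_2(x)\geq(1-o(1))K^{-1}\ln^2K$.

For $x<1/K$ and large $K$, the same formula gives
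$\alpha_{UB}(K,x)\geq1.2\,\alpha_g(K)$. The larger error $\xi$ at these
distances therefore does not affect the statement below $\alpha_g$. The
statement above $\alpha_g$ is the last part of Theorem~1. This proves
Theorem~2.

\medskip
To summarize, the distances between solutions of random $K$-SAT have a true gap
for every $K\geq6$, and exponentially many clusters persist up to the
satisfiability threshold. For large $K$, the first moment gives the density at
which this gap opens. Only the inequality $\alpha_c(6)>43$ uses the recent
determination of the threshold.

Some questions remain. For small $K$ we show that distances beyond the gap
occur, but not which ones. We also leave open whether there is a gap for
$K=3,4,5$. The resampling argument holds for every $K$, so for these values it
would suffice to prove the exclusion bounds (a) and (b) at one density below
$\alpha_c(K)$.

\end{document}
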